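\documentclass[11pt]{amsart}
\usepackage{amssymb}

\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\DB{\underline\Omega}
\newcommand\HCr{\overline{HC}}
\newcommand\op{\mathrm{op}}
\newcommand\sg{\mathrm{sg}}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Lk{Lk}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\coker{coker}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
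\newtheorem{defn}[equation]{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}

\title{Noncommutative smoothings of Calabi-Yau $n$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A nodal Calabi-Yau 3-fold can be smoothed precisely when its nodes satisfy
Friedman's homology relation. In dimension $2m+1$, Rollenske and Thomas showed
that the analogous relation is necessary for a first order smoothing. We prove
that it is necessary and sufficient for a noncommutative smoothing whose
parameter has degree $2-2m$. In dimension $2m$ such a smoothing always exists.

More generally, every projective Calabi-Yau variety with isolated hypersurface
singularities deforms to a smooth and proper periodic Calabi-Yau category. The
period is controlled by the minimal exponents of the singularities, and at the
critical period we find the exact Hodge-theoretic obstruction.
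\end{abstract}
\maketitle

\section{Introduction}
By a Calabi-Yau $n$-fold we mean a complex projective variety $X$ of dimension
$n\ge3$, with isolated hypersurface singularities, such that $K_X\cong\O_X$
and $H^i(\O_X)=0$ for $0<i<n$.\footnote{The vanishing is automatic if $X$ is
singular and its singularities are canonical, for instance nodes. Indeed the
Beauville-Bogomolov cover \cite{HP} is \'etale by purity. Having isolated
singular points it has only one factor, which is not symplectic by \cite{Be}.}
We want to know when $X$ can be smoothed.

\subsection*{Nodal 3-folds}
Suppose first that $n=2m+1$ and that the singular points $x_i$ are nodes.
Blowing them up gives a resolution $Y$ with exceptional quadrics $Q_i$. Each
$Q_i$ contains two families of $m$-planes, with homology classes $A_i$ and
$B_i$. The relevant condition is the existence of a relation
\begin{equation}\label{rel}
\sum_i\delta_i(A_i-B_i)=0\ \text{ in }H_{n-1}(Y,\C),
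\qquad\text{with every }\delta_i\ne0.
\end{equation}

\begin{thm}[Friedman, Kawamata, Tian \cite{Fr,Ka,Ti}]\label{friedman}
A nodal Calabi-Yau $3$-fold is smoothable if and only if it satisfies
\eqref{rel}.
\end{thm}

\subsection*{Nodal $n$-folds}
Rollenske and Thomas \cite{RT} extended one direction of this to all odd $n$.
A first order deformation which smooths $x_i$ at speed $\epsilon_i\neq0$ gives
a relation \eqref{rel} with $\delta_i=\epsilon_i^m$, coming from its $m$th
Yukawa power. They proved a converse for hypersurfaces in $\PP^{n+1}$, while
doubting it in general. They also observed that a converse would lead one to
expect no condition at all when $n$ is even.

Friedman and Laza \cite{FL2} extended the necessary condition to weighted
homogeneous $k$-liminal singularities. The general sufficient conditions in
the literature \cite{NS,FL1,Te} concern singularities of minimal exponent at
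most $2$, which excludes nodes once $n\ge4$. Finding sufficient conditions for
$k$-liminal singularities with $k>1$, and for even dimensional nodes, is
singled out as an open problem in the introduction to \cite{FL4}.

The $m$th power of a first order deformation lies in the Hochschild cohomology
group $HH^{2m}(X)$. We will see that \eqref{rel} is really a statement about
this whole group. Its elements need not be $m$th powers, but they are tangent
to the extended moduli space of Barannikov and Kontsevich \cite{BK}: they
deform the category $\Perf X$ over a base whose coordinate has degree $2-2m$.
So we allow such bases. Recall that a dg category is \emph{smooth} over a ring
if its diagonal bimodule, taken over that ring, is perfect. It is
\emph{proper} if its morphism complexes are perfect.

\begin{defn}\label{def}
Let $k\ge2$ and give $t$ cohomological degree $2-2k$. A \emph{smoothing of
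weight $k$} of $X$ is a proper dg or $A_\infty$ category $\cA$ over $\C[t]$
such that
\begin{itemize}
\item the central fibre $\cA\otimes^L_{\C[t]}\C$ is Morita equivalent to
$\Perf X$,
\item the total space $\cA$ is smooth over $\C$, and
\item the generic fibre $\cA[t^{-1}]$ is nonzero and smooth over
$\C[t^{\pm1}]$.
\end{itemize}
It is a \emph{Calabi-Yau smoothing} if $\cA$ has a proper Calabi-Yau structure
of dimension $n$ over $\C[t]$.
\end{defn}

The generic fibre is then a smooth and proper $\Z/(2k-2)$-graded Calabi-Yau
category. An ordinary smoothing with smooth total space is the analogue of
weight one. With this definition Theorem \ref{friedman} extends to all
dimensions.

\begin{thm}\label{nodal}
Let $X$ be a nodal Calabi-Yau $n$-fold with $n\ge4$.
\begin{enumerate}
\item If $n=2m+1$, then $X$ has a smoothing of weight $m$ if and only if it
satisfies \eqref{rel}. The smoothing can then be taken to be Calabi-Yau.
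\item If $n=2m$, then $X$ always has a Calabi-Yau smoothing of weight $m$.
\end{enumerate}
\end{thm}

\subsection*{Other singularities}
Let $\alpha_x$ be the minimal exponent of a singular point $x$. It is at most
$\frac{n+1}2$, with equality for a node. The point is called
\emph{$k$-liminal} if $\alpha_x=k+1$. The cohomology of its link $\Lk_x$ has a
mixed Hodge structure, and there is a boundary map
$\partial\colon H^{n-1}(\Lk_x)\to H^n(X)$.

\begin{thm}\label{main}
Let $X$ be a Calabi-Yau $n$-fold, and let $k\ge2$ satisfy $\alpha_x\le k+1$ at
every singular point. The following are equivalent.
\begin{enumerate}
\item $X$ has a smoothing of weight $k$.
\item $X$ has a Calabi-Yau smoothing of weight $k$.
\item At each $k$-liminal point,
$\partial\colon\Gr^k_FH^{n-1}(\Lk_x)\to\Gr^k_FH^n(X)$ is nonzero.
\end{enumerate}
In particular \emph{every} Calabi-Yau $n$-fold has a Calabi-Yau smoothing of
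every weight $k\ge n/2$.
\end{thm}

\begin{rmks}
We do not assume that the singularities are canonical or weighted homogeneous,
nor that $X$ is $\mathbb Q$-factorial. For instance every Calabi-Yau 3-fold
with terminal singularities has a $\Z/2$-graded smoothing, although some have
no ordinary smoothing \cite{Na}.

These theorems do not produce a commutative smoothing of $X$, and so do not
decide Questions 1 and 2 of \cite{RT} as they were posed. Those ask whether
the Yukawa powers of first order deformations span all the relations between
the $A_i-B_i$. Corollary \ref{image} shows that $HH^{2m}(X)$ always maps
exactly onto these relations.
\end{rmks}

\subsection*{The method}
Here is the local picture. Sheaves on $\{f=0\}$ are graded matrix
factorisations of $\chi f$, where $\chi$ has degree 2 \cite{Is}. The usual
smoothing replaces this function by $\chi f+t\chi$, and a smoothing of weight
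$k$ replaces it by $\chi f+t\chi^k$. Either change removes the noncompact line
of critical points lying over the singularity. Deformations of this kind were
used by Pomerleano \cite{Po} to make smooth and proper $\Z/2$-graded
categories from pure Sullivan algebras. Our problem is to realise them
globally on $X$.

Section \ref{first} solves this to first order by comparing the derived de
Rham and Du Bois complexes. It combines the socle argument of
Namikawa-Steenbrink \cite{NS} and Friedman-Laza \cite{FL1} with the
surjectivity trick familiar from Du Bois singularities \cite{KSch}.

Section \ref{unob} shows that there are no higher obstructions. It uses
$T^1$-lifting \cite{Ra,Ka} and the principle that obstructions vanish in
periodic cyclic homology \cite{KKP,TV,Tu}. Hodge-to-de Rham degeneration fails
for singular $X$, but the half of it that we need survives.

Section \ref{smooth} shows that the resulting deformation is a smoothing. The
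local Hodge theory is in the Appendix.

\section{Set up}\label{setup}
Let $\Sigma$ be the singular set of $X$, and let $\pi\colon Y\to X$ be a
projective log resolution which is an isomorphism away from $\Sigma$.
Cohomology has complex coefficients, and tensor products of dg modules are
derived. For a module $M$ over $\C[t]$ we write $M/t=M\otimes_{\C[t]}\C$.

Bimodules over $\Perf X$ are quasi-coherent complexes on $X\times X$. Perfect
bimodules correspond to perfect complexes, and the diagonal to $\O_\Delta$
\cite{To}. Let $\LL^p$ be the $p$th derived exterior power of the cotangent
complex. The decomposition $L\Delta^*\O_\Delta\cong\bigoplus_p\LL^p[p]$ of
\cite{BF} gives
\[
HH^i(X)=\bigoplus_p\Ext^{i-p}(\LL^p,\O_X),\qquad
HH_i(X)=\bigoplus_pH^{p-i}(\LL^p).
\]
Trivialising $K_X$, Serre duality gives a perfect pairing
$\langle\ ,\ \rangle$ between $HH^i(X)$ and $HH_{i-n}(X)$.

\subsection*{Local Hochschild cohomology}
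Each $x\in\Sigma$ has an affine neighbourhood $\Spec R$, containing no other
singular point, with $R=P/(f)$. Here $P$ is smooth of dimension $n+1$ and has
\'etale coordinates, with partial derivatives $\partial_0,\dots,\partial_n$.
On this neighbourhood $\LL^p$ is the complex
\begin{equation}\label{kos}
R\xrightarrow{df}\Omega^1_P\otimes R\xrightarrow{df}\cdots
\xrightarrow{df}\Omega^p_P\otimes R
\end{equation}
in degrees $-p,\dots,0$. So for $p\ge1$ the module $\Ext^p_R(\LL^p,R)$ is the
Tjurina algebra $T_x=P/(f,\partial_0f,\dots,\partial_nf)$.

Resolve $R$ by the dg algebra $K=P\oplus P\eta$, with $\deg\eta=-1$ and
$d\eta=f$. The derivation $\chi=\partial/\partial\eta$ defines a class in
$HH^2(R)$. Up to sign it is the class of the extension of bimodules
$0\to K[1]\to K\otimes_PK\to K\to0$. The middle term is perfect, since $P$ is
smooth. Hence \emph{the cone of $\chi$ is a perfect bimodule}.

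Let $HH^*_{\sg}(R)$ be the graded endomorphism ring of $R$ in the singularity
category of $R\otimes R$. A class becomes invertible in this ring if and only
if its cone is perfect, so $\chi$ is invertible there. Since $R\otimes R$ is
Gorenstein, $HH^i(R)\to HH^i_{\sg}(R)$ is an isomorphism for $i\gg0$
\cite[\S6.3]{Bu}.

\begin{lem}\label{local}
Let $k\ge1$ and $\kappa\in HH^{2k}(R)$.
\begin{enumerate}
\item The class $\chi^k$ acts nontrivially on the residue field $\C_x$, and
$\kappa$ acts as $\epsilon_x(\kappa)\chi^k$ for a scalar $\epsilon_x(\kappa)$.
Up to a fixed nonzero factor, $\epsilon_x(\kappa)$ is the value at $x$ of the
component of $\kappa$ in $\Ext^k_R(\LL^k,R)=T_x$.
\item $HH^{2k}_{\sg}(R)=T_x\chi^k$. If $\kappa$ maps to $g\chi^k$, then
$g(x)=\epsilon_x(\kappa)$.
\item The cone of $\kappa$ is perfect if and only if
$\epsilon_x(\kappa)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
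If $\chi^k$ acted as zero then $\C_x$ would be a summand of a perfect complex,
and $x$ would be a smooth point. The action on $\C_x$ is the change of
coefficients
\[
\bigoplus_p\Ext_R^{2k-p}(\LL^p,R)\to\bigoplus_p\Ext_R^{2k-p}(\LL^p,\C_x)
=\Ext_R^{2k}(\C_x,\C_x).
\]
The differentials of \eqref{kos} vanish at $x$, so this map evaluates cocycles
at $x$. A cocycle in the $p$th summand is a polyvector field $v$ of degree
$2(p-k)$, with coefficients in $R$, whose contraction with $df$ is zero.
Suppose $p>k$ and $v(x)\ne0$. Contracting $v$ with coordinate 1-forms gives a
vector field tangent to $X$ and nonzero at $x$. This is impossible at an
isolated singular point. So only $p=k$ contributes, proving (1).

Now take $2j>n+1$. The summands of $HH^{2j}(R)$ with $p>j$ are Koszul homology
groups of $(\partial_0f,\dots,\partial_nf)$ on $R$, in degrees at least 2.
They vanish because these $n+1$ elements generate an ideal of depth $n$. Thus
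$HH^{2j}(R)\cong T_x$, and $\chi^j$ is a generator by (1). Multiplying by a
high power of $\chi$ now gives (2), and (3) follows from (2).
\end{proof}

By local duality $H^{n-k}_x(\LL^k)$ is dual to $T_x$, so its socle is one
dimensional. Let $\sigma_x$ be the generator of the socle whose image in
$H^{n-k}(\LL^k)\subset HH_{2k-n}(X)$, also written $\sigma_x$, satisfies
\begin{equation}\label{pair}
\langle\kappa,\sigma_x\rangle=\epsilon_x(\kappa)
\qquad\text{for all }\kappa\in HH^{2k}(X);
\end{equation}
that is, $\sigma_x$ is the functional $\epsilon_x$ on $T_x$. The weight $k$
will be clear from the context.

\subsection*{Cyclic homology}
Let $D_p$ be the derived de Rham complex of $X$ modulo the $(p+1)$st step of
its Hodge filtration. Its graded pieces are $\LL^q[-q]$ for $q\le p$. If $X$
has ideal $I$ in a smooth variety $V$ then, by \cite[VIII.2.2.2]{Il},
\begin{equation}\label{Dp}
D_p\simeq\big[\O_V/I^{p+1}\to\Omega^1_V/I^p\Omega^1_V\to\cdots\to
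\Omega^p_V/I\Omega^p_V\big].
\end{equation}
The cyclic homology of $\Perf X$ is \cite{FT,Ke1,ToV}
\[
HC_i(X)=\bigoplus_{p\ge0}H^{2p-i}(X,D_p).
\]
Here $HH_i\to HC_i$ is induced by $\LL^p[-p]\to D_p$, and the periodicity map
$S\colon HC_{i+2}\to HC_i$ by $D_{p+1}\to D_p$.

Let $\DB^\bullet$ be the Du Bois complex of $X$, and put
$\underline D_p=\DB^\bullet/F^{p+1}$. Pulling forms back to a hyperresolution
gives a filtered map $D_p\to\underline D_p$. Define $G_p$ by the triangle
\[
G_p\to D_p\to\underline D_p.
\]
The graded pieces of these complexes are $\O$-linear with coherent cohomology.
So by GAGA we may compute their hypercohomology in the analytic topology.

\begin{prop}\label{hodge}
For $j\ne n$ we have $H^j(X,D_p)=H^j(X)/F^{p+1}$. For $j=n$ there is an exact
sequence
\[
0\to\bigoplus_{x\in\Sigma}\cH^n(G_p)_x\to H^n(X,D_p)\to H^n(X)/F^{p+1}\to0.
\]
\end{prop}

\begin{proof}
The Hodge spectral sequence of $\DB^\bullet$ degenerates
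\cite[Chapter 7]{PS}, so $H^j(X,\underline D_p)=H^j(X)/F^{p+1}$. By
\eqref{Dp} the map $\C_X\to\underline D_p$ factors through $D_p$. Hence
$H^j(D_p)\to H^j(\underline D_p)$ is onto for every $j$, and its kernel is
$H^j(G_p)$. By Proposition \ref{A1}, $G_p$ is supported on $\Sigma$ and has
cohomology only in degree $n$.
\end{proof}

\begin{cor}\label{half}
If $i\not\equiv n$ mod $2$, then $S\colon HC_{i+2}(X)\to HC_i(X)$ is onto. If
$i\equiv n$ mod $2$, then $HH_i(X)\to HC_i(X)$ is injective.
\end{cor}

\begin{proof}
The first statement only involves the groups $H^j(D_p)$ with $j\ne n$. The
second follows from it by Connes' exact sequence.
\end{proof}

\section{From smoothings to homology}\label{first}

\begin{lem}\label{KS}
If $X$ has a smoothing of weight $k$, then there is a class
$\kappa\in HH^{2k}(X)$ with $\epsilon_x(\kappa)\ne0$ for all $x\in\Sigma$.
\end{lem}

\begin{proof}
Take $\cA$ to be a dg category flat over $\C[t]$. Model its central fibre by
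$\cA_0=\cA[\theta]$, where $\deg\theta=1-2k$ and $d\theta=t$. The kernel of the
multiplication map $\cA_0\otimes_\cA\cA_0\to\cA_0$ is generated by
$\theta\otimes1-1\otimes\theta$, and is isomorphic to $\cA_0[2k-1]$. This
gives a triangle of $\cA_0$-bimodules
\[
\cA_0\otimes_\cA\cA_0\to\cA_0\xrightarrow{\ \kappa\ }\cA_0[2k].
\]
Its first term is induced from the diagonal of $\cA$, so is perfect because
$\cA$ is smooth over $\C$. Now apply Lemma \ref{local}(3).
\end{proof}

By \eqref{pair}, the possible values of the $\epsilon_x(\kappa)$ are determined
by the linear relations between the $\sigma_x$. At a $k$-liminal point,
Lemma \ref{A2} identifies $\sigma_x$ with a generator $\lambda_x$ of the line
$\Gr^k_FH^{n-1}(\Lk_x)$.

\begin{prop}\label{relations}
Let $k\ge1$, and take scalars $c_x$ indexed by the singular points with
$\alpha_x\le k+1$. Then $\sum c_x\sigma_x=0$ in $HH_{2k-n}(X)$ if and only if
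$c_x=0$ whenever $\alpha_x<k+1$, and
\begin{equation}\label{limrel}
\sum_{\alpha_x=k+1}c_x\,\partial\lambda_x=0\quad\text{in }\Gr^k_FH^n(X).
\end{equation}
\end{prop}

\begin{proof}
By Corollary \ref{half} we may test the relation in $H^n(X,D_k)$. Write the sum
as $\sigma'+\sigma''$, where $\sigma'$ collects the $k$-liminal points.

If $\alpha_x<k+1$ then $\sigma_x$ comes from a nonzero element of
$\cH^n(G_k)_x$, by Proposition \ref{A1}. So by Proposition \ref{hodge} these
$\sigma_x$ are linearly independent, and they map to zero in $H^n(X)/F^{k+1}$.

Choose $\lambda\in\bigoplus F^kH^{n-1}(\Lk_x)$ lifting $(c_x\lambda_x)$, the
sum being over the $k$-liminal points. By Lemma \ref{A2}, $\sigma'$ is the
image of $\partial\lambda$ under $H^n(X)\to H^n(X,D_k)$. Projecting to
$H^n(X)/F^{k+1}$ shows that $\sigma'+\sigma''=0$ implies \eqref{limrel}.

Suppose that \eqref{limrel} holds. As $\partial$ is a morphism of mixed Hodge
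structures, it is strict for $F$. So we can change $\lambda$ by an element of
$F^{k+1}$ to make $\partial\lambda=0$. Then $\sigma'=0$, and the sum vanishes
precisely when all the coefficients of $\sigma''$ do.
\end{proof}

\subsection*{Nodes}
Let $X$ be nodal of dimension $2m+1$, so that its singular points are all
$m$-liminal. Take $k=m$, and take $Y$ to be the blow up. The link $\Lk_{x_i}$
is a circle bundle over $Q_i$. By the Gysin sequence, $H_{n-1}(\Lk_{x_i})$
maps isomorphically to the line in $H_{n-1}(Q_i)$ spanned by $A_i-B_i$.
Multiplying the local equation $f$ by a constant $c$ multiplies
$\epsilon_{x_i}$, $\sigma_{x_i}$ and $\lambda_{x_i}$ by $c^m$. We choose $c$
so that $\lambda_{x_i}$ is dual to $A_i-B_i$.

\begin{cor}\label{image}
The image of $(\epsilon_{x_i})_i\colon HH^{2m}(X)\to\C^\Sigma$ is exactly
\[
\Big\{(\delta_i)\colon\sum\delta_i(A_i-B_i)=0\text{ in }H_{n-1}(Y)\Big\}.
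\]
\end{cor}

\begin{proof}
By \eqref{pair}, Proposition \ref{relations} and strictness, the image is the
annihilator of the kernel of
$\partial\colon\bigoplus H^{n-1}(\Lk_{x_i})\to H^n(X)$. This is the image of
the dual map $H_n(X)\to\bigoplus H_{n-1}(\Lk_{x_i})$. Put $Q=\coprod Q_i$.
Composing the dual map with the inclusion into $H_{n-1}(Q)$ gives the first
arrow of the exact sequence
\[
H_n(X)=H_n(Y,Q)\to H_{n-1}(Q)\to H_{n-1}(Y).\qedhere
\]
\end{proof}

\begin{rmk}
Lemma \ref{local}(1) shows that $\epsilon_x(e^k)=\epsilon_x(e)^k$ for
$e\in\Ext^1(\Omega_X,\O_X)\subset HH^2(X)$. Applying Corollary \ref{image} to
$e^m$ recovers the nonlinear relation of \cite{RT}, in our normalisation of the
local parameters. In the same way Proposition \ref{relations} gives relations
of the type found in \cite{FL2}, with no need for weighted homogeneity.
\end{rmk}

\section{Unobstructedness}\label{unob}
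Fix a very ample line bundle $L$ with $H^q(L^i)=0$ for $q,i>0$. The bundles
$L^i$, $i\in\Z$, generate $\Perf X$. Let $\cC$ be a minimal, strictly unital
$A_\infty$ model for the full subcategory on these objects. Let
$\cE\subset\cC$ be the span of their identity morphisms $e_i$.

Since $HH_i(X)=0$ for $i<-n$, we have $HC_{-n}(X)=HH_{-n}(X)=H^n(\O_X)$. So the
Serre trace defines a proper Calabi-Yau structure on $\cC$. It vanishes on the
image of $HC_*(\cE)$ for degree reasons. By the Darboux theorem of
Kontsevich-Soibelman \cite[\S10]{KS}, in its strictly unital form
(\cite[\S3.2]{AT}; see also \cite[\S4]{Da}), we may therefore take $\cC$ to be
\emph{cyclic}. This means that it has a perfect pairing of degree $-n$ for
which the operations $\mu_r$ give cyclically symmetric functions
$(\mu_r(a_1,\dots,a_r),a_{r+1})$.

From now on $k\ge2$ and $\deg t=2-2k$. A \emph{deformation} of $\cC$ will mean
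a strictly unital, uncurved, $\C[t]$-linear $A_\infty$ structure
$\mu=\sum_{j\ge0}t^j\mu^{(j)}$ on $\cC\otimes\C[t]$, where $\mu^{(0)}$ is the
given structure. Thus $\mu^{(j)}$ is a Hochschild cochain of degree
\[
d_j=2+j(2k-2).
\]
We call $[\mu^{(1)}]\in HH^{2k}(X)$ the \emph{first order class}. A deformation
which is cyclic for the same pairing is Calabi-Yau over $\C[t]$.

\begin{thm}\label{btt}
Let $\kappa\in HH^{2k}(X)$. If $2k=n$, assume that $\kappa$ is orthogonal to
the Chern characters $\ch(L^i)\in HH_0(X)$. Then $\kappa$ is the first order
class of a cyclic deformation of $\cC$.
\end{thm}

We use the reduced Connes complex $\overline C$, spanned by cyclic words in
$\cC/\cE$. Its homology $\HCr_*$ sits in an exact sequence
\cite[2.2.13--14]{Lo}
\begin{equation}\label{red}
\cdots\to HC_i(\cE)\xrightarrow{\ \ch\ }HC_i(X)\to\HCr_i\to
HC_{i-1}(\cE)\to\cdots
\end{equation}
compatible with $S$. Here $HC_i(\cE)$ is $\cE$ for even $i\ge0$, and is zero
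otherwise.

\begin{lem}\label{reduced}\
\begin{enumerate}
\item For every $a\ge0$, the map $\ch\colon\cE\to HC_{2a}(X)$ and its
composition with pullback to $Y$ both have kernel
\[
\cE_0=\Big\{\sum c_ie_i\colon\sum c_i\,i^q=0\text{ for }0\le q\le n\Big\}.
\]
\item $S\colon\HCr_{i+2}\to\HCr_i$ is onto for $i\not\equiv n$ mod $2$.
\item $HH_{2k-n}(X)\to\HCr_{2k-n}$ is injective if $2k\ne n$. If $2k=n$, its
kernel is spanned by the $\ch(L^i)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\ch$ factors through $K_0(X)\otimes\C$. The Koszul complex of $n+1$
sections of $L$ with no common zero shows that $(1-[L])^{n+1}=0$. Hence $\ch$
kills $\cE_0$. On $Y$ the components of $\ch(\sum c_ie_i)$ are nonzero
multiples of
\[
\Big(\sum c_i\,i^q\Big)\,c_1(\pi^*L)^q\ \in\ H^{2q}(Y)/F^{q+a+1}.
\]
For $q\le n$ the class $c_1(\pi^*L)^q$ is nonzero and of type $(q,q)$. This
proves (1).

By \eqref{red}, $\HCr_i$ is an extension of $\ker\ch$ in degree $i-1$ by
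$\coker\ch$ in degree $i$. The map $S$ is onto the first by (1), and onto the
second by Corollary \ref{half}. This proves (2).

For (3), recall that $HH_{2k-n}(X)$ injects into $HC_{2k-n}(X)$, where it is
the kernel of $S$. We must intersect it with the image of $\ch$. This image is
zero unless $2k-n$ is even and nonnegative. If $2k-n>0$, then $S$ is injective
on it by (1). If $2k=n$, it is the span of the $\ch(L^i)$.
\end{proof}

\begin{lem}\label{lift}
Take a deformation of $\cC$ modulo $t^{N+1}$, and give
$\overline C\otimes\C[t]/t^{N+1}$ the deformed differential. Then every class
in $\HCr_i$ with $i\not\equiv n$ mod $2$ lifts to a cycle in this complex.
\end{lem}

\begin{proof}
View the deformation as a category over $\C$. Let $M$ be its normalised
Hochschild mixed complex, divided by $\cE$. Filter $M$ by the total power of
$t$, with steps $M^{\ge w}$. The graded pieces are the weight spaces of the same
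construction for the trivial deformation. The piece of weight zero has cyclic
homology $\HCr_*$. On the cyclic homology of a piece of positive weight $S$
vanishes, by Goodwillie's theorem \cite[\S4.1]{Lo}.

Therefore $S^N=0$ on $HC_*(M^{\ge1}/M^{\ge N+1})$. Connecting maps commute with
$S$, so every class in $S^N(\HCr_{i+2N})$ lifts to $HC_i(M/M^{\ge N+1})$. By
Lemma \ref{reduced}(2) this accounts for all of $\HCr_i$. Finally, collecting
the powers of $t$ defines a chain map from the cyclic complex of
$M/M^{\ge N+1}$ to $\overline C\otimes\C[t]/t^{N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{btt}]
We use the standard description of cyclic deformations by potentials
\cite[\S10]{KS}. A functional $\Phi$ on $\overline C_{d-n}$ defines a
normalised cyclic Hochschild cochain $\phi$ of degree $d$ by
\[
(\phi(a_1,\dots,a_r),a_{r+1})=\Phi(a_1,\dots,a_{r+1}).
\]
These cochains are closed under the Gerstenhaber bracket. The Hochschild
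differential $\delta$ on them is dual to the differential of $\overline C$, and
the same holds after deforming. If $d>0$ then $\phi$ has no curvature term.
Indeed such a term would pair with an endomorphism of $L^i$ of degree $n-d<n$,
while the endomorphisms modulo $e_i$ lie in degree $n$.

So it suffices to solve
\begin{equation}\label{MC}
\delta\Phi+\tfrac12[\Phi,\Phi]=0,\qquad\Phi=\sum_{j\ge1}t^j\Phi_j,
\end{equation}
where $\Phi_j$ is a functional on $\overline C_{d_j-n}$ and $\Phi_1$ represents
$\kappa$.

The cyclic pairing and Serre duality give the same identification of $HH^*$
with the dual of $HH_{*-n}$, up to a scalar. This is because both come from an
isomorphism between the diagonal bimodule and its shifted linear dual, and
$HH^0(X)=\C$. By Lemma \ref{reduced}(3) the functional
$\langle\kappa,\ \cdot\ \rangle$ is pulled back from a functional on
$\HCr_{2k-n}$. This provides the cocycle $\Phi_1$.

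Suppose that $\Phi=\sum_{j\le N}t^j\Phi_j$ solves \eqref{MC} modulo $t^{N+1}$.
Then
\[
\delta\Phi+\tfrac12[\Phi,\Phi]\equiv t^{N+1}o\mod t^{N+2},
\]
where $o$ is a functional on $\overline C_i$ with
$i=d_{N+1}+1-n\not\equiv n$ mod $2$. Differentiating gives
\[
\big(\delta+[\Phi,\ \cdot\ ]\big)(\partial_t\Phi)\equiv(N+1)t^No\mod t^{N+1}.
\]
The left hand side is a coboundary for the deformed differential, so it
vanishes on the deformed cycles. By Lemma \ref{lift} it follows that the
cocycle $o$ vanishes on $\HCr_i$. Thus $o=-\delta\Phi_{N+1}$ for some
$\Phi_{N+1}$, which continues the induction.
\end{proof}

\section{From homology to smoothings}\label{smooth}
It remains to see that a smoothing can be recognised at first order.

\begin{thm}\label{crit}
Let $\cA$ be a deformation of $\cC$ whose first order class $\kappa$ satisfies
$\epsilon_x(\kappa)\ne0$ for all $x\in\Sigma$. Then $\cA$ is a smoothing of
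weight $k$.
\end{thm}

The proof uses two lemmas. Put $\cB=\cA^{\op}\otimes_{\C[t]}\cA$, using flat
dg models to form tensor products. We index its objects by $a\in\Z^2$, so that
$\cB/t$ is the category of line bundles $L^a=L^{a_1}\boxtimes L^{a_2}$ on
$X\times X$. A complex $\cF$ on $X\times X$ corresponds to the module
$a\mapsto R\Gamma(\cF\otimes L^{-a})$.

\subsection*{Lifting perfect complexes}
Call a module $M$ \emph{bounded above} if each $M(a)$ has cohomology bounded
above. Since $t$ has negative degree, $M(a)$ and $M(a)/t$ then have the same
top cohomology group, and $M=\operatorname{holim}M/t^j$.

\begin{lem}\label{nak}
Let $M$ be a bounded above $\cB$-module. If $M/t$ corresponds to a perfect
complex $\cF$, then $M$ is perfect.
\end{lem}

\begin{proof}
The usual Nakayama argument does not apply, as $\cB$ has morphisms of positive
degree. So we pass to the directed subcategory $\cA^+\subset\cA$. Its morphisms
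from $L^i$ to $L^j$ are those of $\cA$ if $i<j$, are $\C[t]e_i$ if $i=j$, and
are zero if $i>j$. They all have degree $\le0$. Put
$\cB^+=(\cA^+)^{\op}\otimes_{\C[t]}\cA^+$.

Modules over $\cB^+/t=H^0(\cB^+)$ are complexes of bigraded modules over the
Noetherian ring $\Gamma=\bigoplus_{a\ge0}H^0(L^a)$. Induction from $\cB^+/t$ to
$\cB/t$ is sheafification.

Choose $b$ so that the sheaves $\cH^q(\cF)\otimes L^{-a}$ have no higher
cohomology for $a\le b$. Let $M^+$ be the $\cB^+$-submodule of $M$ supported on
$\{a\le b\}$. Then $M^+/t$ has bounded, finitely generated cohomology over
$\Gamma$, and its sheafification is $\cF$. It follows that the cohomology of
$M^+$ is bounded above uniformly in $a$. Descending induction, using the
triangle
\[
M^+[2k-2]\xrightarrow{\ t\ }M^+\to M^+/t,
\]
shows that each $H^q(M^+)$ is finitely generated over $\Gamma$. The same is
true of the representable $\cB^+$-modules. By successively killing the top
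cohomology, we get a bounded above semifree resolution of $M^+$ with finitely
many generators in each degree.

Induce this resolution to $\cB$. The result is bounded above, since the
morphisms of $\cB$ have cohomology in degrees $\le2n$. Its natural map to $M$
is a quasi-isomorphism modulo $t$, and so is a quasi-isomorphism. Keeping only
the generators of degree $>-r$ therefore gives a triangle
\[
M_r\to M\to N_r
\]
in which $M_r$ is perfect, $N_r$ is bounded above, and $N_r/t$ is a complex of
sheaves in degrees $\le-r$.

As $\cF$ is perfect, there is a constant $c$, independent of $r$, such that
$R\Hom_\cB(M,N_r/t)=R\Hom(\cF,N_r/t)$ lies in degrees $\le c-r$. The same bound
then holds with $N_r/t^j$ in place of $N_r/t$. Taking the limit,
$\Hom(M,N_r)=0$ for $r>c+1$. So $M$ is a summand of $M_r$.
\end{proof}

\subsection*{Hochschild cohomology in high degrees}
Let $H^*=\Ext^*_\cB(\cA,\cA)$ be the Hochschild cohomology of $\cA$ over
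$\C[t]$.

\begin{lem}\label{torsion}
Under the hypothesis of Theorem \ref{crit}, there is an $s$ such that
$t^sH^i=0$ for all $i\gg0$.
\end{lem}

\begin{proof}
\emph{Reduction to a local problem.}
Write $C^*$ for Hochschild cochains. The deformation is a Maurer-Cartan element
$\gamma=\mu-\mu^{(0)}$ of the graded completion $C^*(\cC)[[t]]$, and $H^*$ is
the cohomology of this complex twisted by $\gamma$. We use the following
observation.
\begin{itemize}
\item[$(*)$] If a $\C[t]$-linear map between such complete complexes induces,
modulo $t$, isomorphisms on cohomology in all large degrees, then so does the
map itself.
\end{itemize}
Indeed, because $\deg t<0$, the $t$-adic graded pieces of the cone are all
acyclic above one fixed degree.

For $x\in\Sigma$ write $R_x$ and $K_x$ for the algebras $R$ and $K$ of Section
\ref{setup}. After shifting degrees by one, there are morphisms in the homotopy
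category of dg Lie algebras
\begin{equation}\label{zig}
C^*(\cC)\to\prod_xC^*(R_x)\simeq\prod_xC^*(K_x),\qquad
C^*(R_x)\to C^*_{\sg}(R_x).
\end{equation}
The first two are restriction to an open set and invariance under
quasi-isomorphism \cite{Ke2,LV}. The last is the map to Wang's singular
Hochschild complex, which computes $HH^*_{\sg}(R_x)$ \cite{Wa}. All are
isomorphisms on cohomology in large degrees. For the restriction map this holds
in degrees $>2n$, since the Hochschild cohomology sheaves of degree $>n$ are
supported on $\Sigma$.

Let $\gamma_x$ be the image of $\gamma$ in $C^*_{\sg}(R_x)[[t]]$. By $(*)$, in
large degrees $H^*$ is the direct sum of the cohomologies of these complexes
twisted by the $\gamma_x$. We now fix $x$ and drop it from the notation.

\smallskip\emph{A normal form.}
For $g\in P$ let $g\chi^j\in C^{2j}(K)$ be $g$ times the $j$th cup power of
$\partial/\partial\eta$. These cochains are closed. They take values in $P$
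and vanish when any argument lies in $P$, so their brackets with one another
are zero. They thus span an abelian dg Lie subalgebra with zero differential.
By Lemma \ref{local}(2) it maps onto $HH^{2j}_{\sg}(R)$ for all $j\ge1$.

It follows that $\gamma_x$ is gauge equivalent to the image of an element
\[
\gamma'=\sum_{j\ge1}t^jg_j\chi^{1+j(k-1)},\qquad g_j\in P.
\]
For if the two agree modulo $t^j$, then their difference in order $t^j$ is a
cocycle of degree $d_j$. It can be removed by a choice of $g_j$ and a gauge
transformation. At first order this gives $g_1(x)=\epsilon_x(\kappa)\ne0$. By
$(*)$ it is enough to prove the Lemma for the cohomology $H'$ of $C^*(K)[[t]]$
twisted by $\gamma'$.

Put $z=t\chi^{k-1}$, which has degree zero, and
\[
h=f+g_1z+g_2z^2+\cdots\ \in P[[z]].
\]
The differential of $K$ is the cochain $f\chi$, so the deformed $A_\infty$
structure consists of the product of $K$ together with
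$W=f\chi+\gamma'=\chi h$. Twisting does not change the cup product of
$P$-valued cochains. So we get a ring homomorphism $P[[z]][\chi]\to H'$.

Extend $\partial_i$ to $K$ by $\partial_i\eta=0$. Up to sign, the twisted
coboundaries of the 1-cochain $\partial_i$ and of the 0-cochain $\eta$ are
\[
\partial_iW=\chi\,\partial_ih
\qquad\text{and}\qquad
\partial W/\partial\chi=h+(k-1)z\,\partial_zh.
\]
Therefore $\chi J$ maps to zero in $H'$, where
\[
J=\big(\partial_0h,\dots,\partial_nh,\ h+(k-1)z\,\partial_zh\big)
\subset P[[z]].
\]

\smallskip\emph{A power of $z$ lies in $J$.}
The ring $P[[z]]/J$ is $z$-adically complete and reduces to $T_x$ modulo $z$.
So it is local and finite over $\C[[z]]$. As $g_1(x)\ne0$, the element
$\partial_zh$ is a unit in it. If $z$ were not nilpotent, there would be a
$\C[[z]]$-algebra map $\varphi\colon P[[z]]/J\to\C[[z^{1/r}]]$ for some $r$.
Put $y=\varphi(h)$. Since $\varphi(\partial_ih)=0$, the chain rule gives
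$dy/dz=\varphi(\partial_zh)$. Hence
\[
y+(k-1)z\,\frac{dy}{dz}=0.
\]
Only nonnegative powers of $z$ occur in $y$, so $y=0$. Then $\varphi$ kills the
unit $\partial_zh$, a contradiction.

Thus $z^s\in J$ for some $s$, and $t^s\chi^{1+s(k-1)}=0$ in $H'$.
Multiplication by $\chi$ is an isomorphism on $HH^*(R)$ in large degrees, so by
$(*)$ the same is true on $H'$. Therefore $t^s$ kills $H'$ in large degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Clearly $\cA$ is proper and has the right central fibre. The differential of
$\cA$ raises degree in $\cC$, which is nonnegatively graded. So no $t^je_i$ is
exact, and the generic fibre is nonzero.

Differentiating the $A_\infty$ relations shows that $\partial_t\mu$ is a
cocycle. Its class $\tilde\kappa\in H^{2k}$ is a map of $\cB$-modules
$\cA\to\cA[2k]$ which reduces to $\kappa$ modulo $t$. The cone of $\kappa$ is
perfect on $X\times X$. Near the points $(x,x)$ with $x\in\Sigma$ this is Lemma
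\ref{local}(3), and elsewhere $\O_\Delta$ is itself perfect. By Lemma \ref{nak}
the cone of $\tilde\kappa$ is perfect over $\cB$. Hence so is the cone of every
power $\tilde\kappa^N$.

By Lemma \ref{torsion}, $t^s\tilde\kappa^N=0$ for large $N$. So after inverting
$t$ the diagonal is a summand of the cone of $\tilde\kappa^N$. This proves that
the generic fibre is smooth.

Finally, restrict along $\cA^{\op}\otimes_\C\cA\to\cB$. This preserves perfect
modules, because a representable module restricts to the cone of
$t\otimes1-1\otimes t$ on a representable one. It also kills $\tilde\kappa$,
because $\partial_t\mu$ is, up to sign, the coboundary of the $\C$-linear
1-cochain $\partial_t$. So over $\C$ the diagonal is a summand of the perfect
cone of $\tilde\kappa$, and the total space is smooth.
\end{proof}

\subsection*{The main theorems}
\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1). By Proposition \ref{relations}, condition (3) says
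exactly that every $\sigma_x$ is nonzero in $HH_{2k-n}(X)$. So (1) implies (3)
by Lemma \ref{KS} and \eqref{pair}.

Assume (3). Then a general $\kappa\in HH^{2k}(X)$ has $\epsilon_x(\kappa)\ne0$
for all $x$. If $2k=n$ we adjust it as follows. In this case
$\alpha_x\le\frac{n+1}2<k+1$, so by Proposition \ref{A1}(3) each $\sigma_x$
vanishes in $H^{n-k}(\DB^k)$, and hence in $HH_0(Y)$. On the other hand the span
of the $\ch(L^i)$ injects into $HH_0(Y)$, by Lemma \ref{reduced}(1). So by
subtracting a functional pulled back from $HH_0(Y)$ we can make $\kappa$
orthogonal to the $\ch(L^i)$ without changing any $\epsilon_x(\kappa)$.

Theorem \ref{btt} now gives a cyclic deformation with first order class
$\kappa$. It is a Calabi-Yau smoothing by Theorem \ref{crit}, which proves (2).
If $k\ge n/2$ then every $\alpha_x<k+1$, so (3) is vacuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodal}]
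The even dimensional case is the last statement of Theorem \ref{main}. If
$n=2m+1$ and $k=m$, we have just seen that condition (3) holds if and only if
some $\kappa\in HH^{2m}(X)$ has all $\epsilon_{x_i}(\kappa)\ne0$. By Corollary
\ref{image} this is equivalent to \eqref{rel}.
\end{proof}

\begin{rmks}
The restriction to hypersurface singularities cannot be removed. If a
projective variety has a smoothing of any weight, the proof of Lemma \ref{KS}
gives maps $\C_x\to\C_x[2k]$ with perfect cones. So every residue field has
bounded Betti numbers, and this characterises hypersurfaces \cite[\S8.1]{Av}.

The proof of Theorem \ref{crit} does not use the Calabi-Yau condition. For
$k>n$ the first map in \eqref{zig} is an isomorphism on cohomology in degrees
$\ge2k$. The local Maurer-Cartan elements $t\chi^k$ then come from a global
one, which is uncurved for degree reasons. So any projective variety with
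isolated hypersurface singularities has smoothings of weight $k>n$. The role of
the Calabi-Yau condition is to bring the weight down to the critical value, at
which the topology of $X$ intervenes, and to make the smoothing Calabi-Yau.
\end{rmks}

\appendix
\section{Local cohomology calculations}
We work near a point $x\in\Sigma$, in the notation of Section \ref{setup}. Let
$E\subset Y$ be the reduced exceptional divisor. We use the following known
results.

\begin{itemize}
\item[(a)] For $q\ge1$ we have $\DB^q=R\pi_*\Omega^q_Y(\log E)(-E)$. For all
$q$, both $\cH^i(\DB^q)$ and $R^i\pi_*\Omega_Y^q(\log E)(-E)$ vanish when
$i+q>n$. The filtered complex $\Omega^\bullet_Y(\log E)|_E$ computes the
cohomology of the link with its Hodge filtration, and its spectral sequence
degenerates. See \cite[Chapters 6 and 7]{PS}.
\item[(b)] Filter the de Rham complex of $P[f^{-1}]/P$, placed in degrees
$\le0$, by the Hodge filtration. Let $Z_q$ be its graded piece whose last term
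is $\omega_P\otimes\Gr^F_q$. Then
$\DB^q[-q]\cong R\Hom_P(Z_q,\omega_P)[1]$, compatibly with the restriction of
forms from $P$ \cite[\S2]{MOPW}.
\item[(c)] We have $F_qP[f^{-1}]=I_q\,f^{-q-1}$ for an ideal $I_q$, which is
trivial at $x$ if and only if $\alpha_x\ge q+1$. In that case
$\Omega^q_X\to\DB^q$ is an isomorphism near $x$. See
\cite[Theorem 1.1 and \S2]{MOPW}.
\item[(d)] If $\alpha_x=k+1$ then $\Gr^k_FH^{n-1}(\Lk_x)\ne0$. This is because
$x$ is $k$-Du Bois but not $k$-rational, and a $k$-Du Bois point is
$k$-rational exactly when this group vanishes \cite{FL3}.
\end{itemize}

The first part of the next result is close to Steenbrink's results on the Du
Bois invariants of complete intersections \cite{St}.

\begin{prop}\label{A1}\
\begin{enumerate}
\item $G_p$ is supported on $\Sigma$ and has cohomology only in degree $n$.
\item If $\alpha_x\ge k+1$, then $\LL^q\cong\DB^q$ near $x$ for all $q\le k$.
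\item If $k\ge1$ and $\alpha_x<k+1$, then $\sigma_x$ maps to zero in
$H^{n-k}_x(\DB^k)$. Its image in $H^n(X,D_k)$ comes from a nonzero element of
$\cH^n(G_k)_x$.
\end{enumerate}
\end{prop}

\begin{proof}
The graded pieces of $G_p$ are the fibres $G'_q$ of $\LL^q[-q]\to\DB^q[-q]$,
for $q\le p$. They are supported on $\Sigma$, so they can be computed by
taking local cohomology. By \eqref{kos}, $\LL^q[-q]$ is a complex of free
modules in degrees $\ge0$ over a ring of depth $n$. Its local cohomology
therefore lies in degrees $\ge n$. By (b) and local duality the same is true of
$\DB^q[-q]$, and $H^n_x(\DB^q[-q])$ is the Matlis dual of $H^0(Z_q)$. Thus
$G'_q$ and $G_p$ have cohomology only in degrees $\ge n$, and
\begin{equation}\label{kernel}
\ker\big(H^{n-k}_x(\LL^k)\to H^{n-k}_x(\DB^k)\big)=\cH^n(G'_k)_x\
\subset\ \cH^n(G_k)_x.
\end{equation}

For the upper bound we use analytic stalks. Computing \eqref{Dp} with
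$V=\Spec P$ presents $D_p$ as a quotient of the de Rham complex of an
$(n+1)$-fold. So $\cH^j(D_p)=0$ for $j>n$, by the Poincar\'e lemma. By (a),
$F^{p+1}\DB^\bullet$ has no cohomology in degrees $>n$. Since
$\DB^\bullet\simeq\C_X$, it follows that $\cH^j(\underline D_p)=0$ for
$j\ge n$. Hence $\cH^j(G_p)=0$ for $j>n$, proving (1).

For $q\le n$ the complex \eqref{kos} resolves $\Omega^q_X$, by the depth
sensitivity of the Koszul complex. So (2) follows from (c).

For (3) it suffices to show that the module \eqref{kernel} is nonzero, since it
then contains the socle. If $k\ge n$ then $H^{n-k}_x(\DB^k)=0$, because
$\DB^n=\pi_*K_Y$ is torsion free and $\DB^k=0$ for $k>n$. So assume $k<n$.

Replacing the Hodge filtration by the pole order filtration in the definition
of $Z_k$ gives a complex
\[
Z'_k=\big[\Omega^{n+1-k}_P\otimes R\to\cdots\to\Omega^{n+1}_P\otimes R\big],
\]
whose differentials are nonzero multiples of $df$. So
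$R\Hom_P(Z'_k,\omega_P)[1]\cong\LL^k[-k]$, and the map $Z_k\to Z'_k$ dualises
to a map $\psi\colon\LL^k\to\DB^k$ of complexes of $P$-modules. Away from $x$,
both $\psi$ and the natural map are induced by the restriction of forms from
$P$, so they agree up to a nonzero constant. They then agree in the same sense
everywhere. Indeed $\LL^k$ lies in degrees $\le0$ and $R\Gamma_x\DB^k$ lies in
degrees $\ge n-k>0$, so there are no nonzero maps from one to the other.

The module \eqref{kernel} is therefore dual to the cokernel of
$H^0(Z_k)\to H^0(Z'_k)=T_x$. This cokernel is $T_x/I_kT_x$, which is nonzero by
(c).
\end{proof}

\begin{lem}\label{A2}
Let $k\ge1$ and $\alpha_x=k+1$. Then $\Gr^k_FH^{n-1}(\Lk_x)$ is naturally
isomorphic to the socle of $H^{n-k}_x(\LL^k)$; let $\lambda_x$ correspond to
$\sigma_x$. If $\lambda\in F^kH^{n-1}(\Lk_x)$ lifts $c\lambda_x$, then the map
$H^n(X)\to H^n(X,D_k)$ takes $\partial\lambda$ to $c\sigma_x$.
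\end{lem}

\begin{proof}
The boundary map $\partial$ factors through $H^n_x(X)$. It is the connecting
map, in cohomology with supports over $x$, of the sequence of filtered
complexes
\[
0\to\Omega^\bullet_Y(\log E)(-E)\to\Omega^\bullet_Y(\log E)\to
\Omega^\bullet_Y(\log E)|_E\to0.
\]
On the $k$th graded piece, by (a) and Proposition \ref{A1}(2), this is a map
\[
\Gr^k_FH^{n-1}(\Lk_x)=H^{n-1-k}\big(\Omega^k_Y(\log E)|_E\big)\to
H^{n-k}_x(\DB^k)=H^{n-k}_x(\LL^k).
\]
Its kernel is a quotient of $H^{n-1-k}_E(\Omega^k_Y(\log E))$. This group is
dual to the stalk of $R^{k+1}\pi_*\Omega^{n-k}_Y(\log E)(-E)$, which vanishes
by (a). So the map is injective. It is $R$-linear and its source is killed by
the maximal ideal, so it lands in the socle. The source is nonzero by (d),
which proves the first statement.

It follows that the class of $\partial\lambda$ in $H^n_x(X)$ maps to
$c\sigma_x$ in $H^n_x(\underline D_k)$. But $D_k\cong\underline D_k$ near $x$,
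by Proposition \ref{A1}(2). So the same holds in $H^n_x(D_k)$, and hence in
$H^n(X,D_k)$.
\end{proof}

\end{document}
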